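\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{assP}{Assumption (P)}
\newtheorem*{assJ}{Assumption (J)}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\RE}{Re}
\newcommand{\ii}{\mathrm{i}}

\title{Minimax Inference on Fractional Brownian Motion\\
in the Presence of Jumps of Arbitrary Activity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe, at $n$ equally spaced times in $[0,1]$, the sum of a fractional Brownian motion and an independent L\'evy process. Only a bound on the jump activity of order $r$ is assumed for the latter. When the Hurst index is $H=1/2$, it is known that jumps of infinite variation rule out estimation of the variance parameter at rate $n^{-1/2}$. We determine the minimax rates for the variance parameter and for $H$, including logarithmic factors, for all $H\neq1/2$ and $r<2$. The parametric rate holds exactly when $rH\le1$, and a polynomial rate holds in every case. One pair of estimators attains these rates without knowledge of $r$. In the parametric range we also find the local asymptotic minimax variances. They equal their jump-free values when $rH<1/2$. When $1/2<rH<1$, the unknown L\'evy measure has the same cost as one unknown white noise variance.
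\end{abstract}

\noindent\textit{MSC 2020 subject classifications}: Primary 62M09; secondary 62C20, 60G22, 60G51.

\noindent\textit{Keywords and phrases}: Hurst index, L\'evy process, minimax rate, semiparametric efficiency, codifference, high-frequency data.

\section{Introduction}\label{sec:intro}

Fractional Brownian motion is the basic model for rough or persistent fluctuations in finance, hydrology and turbulence. Records from these fields often contain abrupt moves as well, and little is usually known about their law. A simple model with both features is
\begin{equation}\label{model}
X_t=\theta^{1/2}W^H_t+L_t,\qquad t\in[0,1],
\end{equation}
where $W^H$ is a standard fractional Brownian motion with Hurst index $H\in(0,1)$, $\theta>0$, and $L$ is an independent L\'evy process. We want to recover $\theta$ and $H$ from $X_0,X_{1/n},\dots,X_1$. The law of $L$ is an infinite-dimensional nuisance parameter. It is restricted only through a bound on $\int(1\wedge|x|^r)\,\nu(dx)$, where $\nu$ is the L\'evy measure.

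The case $H=1/2$ is well understood. Truncated realized variance \cite{Mancini} is efficient when $r<1$, and \cite{AJ} studied estimators of $\theta$ for L\'evy processes in detail. Jacod and Reiss \cite{JR} proved that the minimax rate in \eqref{model} is $n^{-1/2}$ for $r\le1$ and $(n\log n)^{-(2-r)/2}$ for $1<r<2$. Efficiency can be restored if the small jumps are close to stable \cite{JT}.

For $H\ne1/2$ there is a precise theory without jumps. Efficient estimation in the noiseless model is treated in \cite{Dahlhaus,BF}, and optimal rates under additive measurement errors in \cite{GH,Szymanski}. If $L$ is a Brownian motion, $X$ is the mixed fractional Brownian motion of \cite{Cheridito}; see \cite{vanZanten} for identifiability, \cite{DMS,CDM} for estimators, and \cite{CK,CS} for local asymptotic normality.

Much less is known when $H\neq1/2$ and $L$ jumps. Bibinger and Sonntag \cite{BS} showed that quadratic variations remain consistent for $H<1/2$ and keep their central limit theorem for $H<1/4$. Robust scale estimators based on order statistics are analysed in \cite{GJ}. The closest work is that of Mies and Podolskij \cite{MP}, whose parametric model includes \eqref{model} with a symmetric $\beta$-stable $L$. For $H>1/\beta$ their estimators of the fractional component converge at rate $n^{2H-2/\beta-1/2}$, up to logarithms, and so need $H<1/\beta+1/4$. To our knowledge, the analogue of the Jacod--Reiss theorem has not been established for any $H\ne1/2$, and neither has the efficiency bound with an unknown L\'evy measure.

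In this paper we determine the minimax rates, and the efficiency bounds in the interior of the parametric regimes. The method fits a Gaussian model that is known to be wrong, in which $L$ is replaced by a Brownian motion. After an exponential transform of the increments, the error of this model is a single shift that does not depend on the lag. A contrast between lags removes the shift exactly.

Our contributions are the following. First, for known $H\neq1/2$ and $r<2$, the minimax rate for $\theta$ is
\begin{equation}\label{table}
\begin{cases}
n^{-1/2}, & rH\le1,\\
n^{2H-2/r-1/2}, & 1/r<H<3/4,\\
n^{1-2/r}(\log n)^{-1/2}, & 1/r<H=3/4,\\
n^{-(2-r)/(2r(2H-1))}, & H>\max\{1/r,\,3/4\}.
\end{cases}
\end{equation}
If $H$ is unknown, \eqref{table} is the minimax rate for $H$, and the rate for $\theta$ is slower by a factor $\log n$. In the third case both of these rates gain a further factor $1/\log n$. Second, our estimators of $(\theta,H)$ use neither $r$ nor the bound on $\nu$, so adaptation costs nothing. In the stable case with $H>\max\{1/\beta,3/4\}$ they are polynomially faster than those of \cite{MP}, and they do not need $H<1/\beta+1/4$. Third, we compute the local asymptotic minimax variances for $rH<1/2$ and for $1/2<rH<1$.

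The model is specified in \S~\ref{sec:setup} and compared with the Brownian case in \S~\ref{sec:compare}. A variance bound for long-memory data is stated in \S~\ref{sec:block}. The estimators are constructed in \S~\ref{sec:working}. The main results are in \S~\ref{sec:rates} and \S~\ref{sec:eff}, and \S~\ref{sec:conclusion} lists what remains open. The proofs are in the Appendix.

\section{Model setup}\label{sec:setup}

Write $Y_i=X_{i/n}-X_{(i-1)/n}=G_i+\xi_i$ for $1\le i\le n$, where $G_i$ and $\xi_i$ are the increments of $\theta^{1/2}W^H$ and of $L$. The $\xi_i$ are i.i.d., and
\[
\Cov(G_i,G_{i+d})=\theta n^{-2H}\rho_H(d),\qquad
\rho_H(d)=\tfrac12\big(|d+1|^{2H}-2|d|^{2H}+|d-1|^{2H}\big).
\]
We fix $r\in(0,2]$ and $A>0$.

\begin{assJ}
The process $L$ belongs to the class $\mathcal L_r(A)$ of L\'evy processes whose triplet $(b,c_L,\nu)$ satisfies
\[
c_L+\int(1\wedge|x|^r)\,\nu(dx)\le A,\qquad\text{with }c_L=0\text{ if }r<2.
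\]
\end{assJ}

\begin{assP}
The pair $(\theta,H)$ lies in a compact set $\Theta\subset(0,\infty)\times\big((0,1)\setminus\{1/2\}\big)$. If $r=2$, then $H<3/4$ on $\Theta$.
\end{assP}

\begin{remark}\hfill
\begin{enumerate}
\item The bound on $\nu$ is that of \cite{JR}. The drift is arbitrary, and no symmetry or moment condition is imposed. Every L\'evy process belongs to $\mathcal L_2(A)$ for some $A$.
\item If $r=2$ and $H>3/4$, then $L$ may be a Brownian motion, and no consistent estimator exists \cite{Cheridito}.
\end{enumerate}
\end{remark}

The letters $c,C$ denote positive constants that may depend on $(\Theta,r,A)$, and $n$ is always large. All $O_P$ statements are uniform over $\Theta\times\mathcal L_r(A)$. Let $\mu$ be the uniform probability on $[-\pi,\pi]$. The norm and inner product of $L^2(\mu)$ are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We have $\rho_H(d)=\int e^{\ii d\lambda}f_H\,d\mu$ with
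\[
f_H(\lambda)=2\sin(\pi H)\Gamma(2H+1)(1-\cos\lambda)\sum_{j\in\mathbb Z}|\lambda+2\pi j|^{-1-2H}.
\]
These formulas give, for $d\ge1$ and locally uniformly in $H$,
\begin{gather}
|\rho_H(d)|\le Cd^{2H-2},\qquad|\rho_H(d+1)-2\rho_H(d)+\rho_H(d-1)|\le Cd^{2H-4},\label{rho}\\
f_H(\lambda)\asymp|\lambda|^{1-2H},\qquad \dot\ell_H(\lambda):=\partial_H\log f_H(\lambda)=-2\log|\lambda|+O(1).\label{spec}
\end{gather}
Finally, let $\varphi(u)=Ee^{\ii u\xi_1}$. Since $1-\cos y\le2(1\wedge|y|^r)$, Assumption (J) implies
\begin{equation}\label{phi}
|\varphi(u)|^2\ge\exp(-4Au^r/n),\qquad u\ge1.
\end{equation}

\section{Comparison with the Brownian model}\label{sec:compare}

\subsection{The effect of the jumps}

For $u>0$, put $s=s(u)=u^2\theta n^{-2H}$. For $d\ge1$, independence of $G$, $\xi_i$ and $\xi_{i+d}$ gives
\begin{equation}\label{key}
\psi_u(d):=E\cos\big(u(Y_{i+d}-Y_i)\big)=m\,e^{s\rho_H(d)},\qquad m=|\varphi(u)|^2e^{-s}.
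\end{equation}
Up to a shift, $\log\psi_u$ is the codifference \cite{ST}. Its additivity over independent components is well known; see, e.g., \cite{SMM}. If $H=1/2$, then $\rho_H(d)=0$ and only $m$ is visible in \eqref{key}. The jumps can then imitate a change in $\theta$, and this is the source of the lower bound in \cite{JR}. If $H\ne1/2$, the dependence on $d$ carries information on $(\theta,H)$ that no L\'evy process can imitate. Liu \cite{Liu} finds a related absence of a barrier for the volatility of volatility under L\'evy jumps.

\subsection{Theoretical challenges}

By \eqref{phi}, we can take $u$ of order $n^{H\wedge(1/r)}$ while keeping $m$ away from zero. The signal $s$ is then of order
\begin{equation}\label{sn}
s_n=1\wedge n^{2/r-2H}.
\end{equation}
When $s_n$ is small and $H>3/4$, most of the information lies at lags that grow like a power of $n$. We need variance bounds that are uniform over such lags, although the data have long memory and the noise has no moments. For the lower bounds, the natural perturbation is Gaussian white noise, but it is not in $\mathcal L_r(A)$ when $r<2$. It has to be replaced by a jump process.

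\section{A variance bound for block functionals}\label{sec:block}

Long memory has no effect on statistics that are unchanged when a constant is added to the Gaussian part of a block. The following bound holds uniformly in the block length.

\begin{lem}\label{lem:block}
Split the indices into consecutive blocks of length $M\ge2$, and let $G^{(b)},\xi^{(b)}\in\mathbb R^M$ be the variables of block $b$. Let $F$ be a measurable real function with $F(g+t\mathbf 1,z)=F(g,z)$ for all $t\in\mathbb R$. Suppose that $F_b=F(G^{(b)},\xi^{(b)})$ is square integrable. Then
\[
\Var(F_1+\dots+F_B)\le CB\Var(F_1),
\]
where $C$ does not depend on $F$, $M$, $B$, $n$ or $L$.
\end{lem}

\section{The Gaussian working model}\label{sec:working}

Suppose that we wrongly took $L$ to be a Brownian motion. Then \eqref{key} would still hold, with the Brownian variance entering only through $m$. So any contrast of $\log\psi_u(d)$ that eliminates $m$ has the same value in the working model and in the true one.

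\subsection{Contrasts}

For an integer $K\le n/4$, form $B=\lfloor n/(4K)\rfloor$ consecutive blocks, each made of four consecutive cells of $K$ increments. Let $Y_{b,p,j}$ be the $j$th increment in cell $p$ of block $b$. For $p<p'$ and $|k|<K$, let
\[
\hat\psi_{pp'}(k)=\frac1{B(K-|k|)}\sum_{b=1}^B\ \sum_{j:\,1\le j,\,j+k\le K}\cos\big(u(Y_{b,p',j+k}-Y_{b,p,j})\big).
\]
Its mean is $\psi_u(K(p'-p)+k)$. Put $\Log x=\log(x\vee n^{-1})$, $\sigma_{14}=\sigma_{23}=1$ and $\sigma_{13}=\sigma_{24}=-1$. Summing over these four pairs, define
\begin{equation}\label{That}
\hat T(u,K)=\sum_{p,p'}\sigma_{pp'}\sum_{|k|<K}(K-|k|)\Log\hat\psi_{pp'}(k).
\end{equation}
By self-similarity, $\sum_k(K-|k|)\rho_H(Kd+k)=K^{2H}\rho_H(d)$. The population version of \eqref{That} is therefore
\begin{equation}\label{T}
T(u,K)=u^2\theta\,\kappa(H)\,(K/n)^{2H},\qquad\kappa(H)=\rho_H(1)-2\rho_H(2)+\rho_H(3).
\end{equation}
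The number $2\kappa(H)$ is the fourth difference of $x^{2H}$ at the points $0,\dots,4$. By the mean value theorem for divided differences, it has the sign of $2H-1$. In particular, $|\kappa|\ge c$ on $\Theta$.

\subsection{Estimators}

The estimators are computed in three steps.
\begin{enumerate}
\item Let $\bar\psi(u)=\lfloor n/2\rfloor^{-1}\sum_{b\le n/2}\cos(u(Y_{2b}-Y_{2b-1}))$. Let $\hat u$ be the largest power of two in $[1,n]$ with $\bar\psi(\hat u)\ge1/2$, or $\hat u=1$ if there is none.
\item Let $J_{\max}=\lfloor\log_2(n/\log^4n)\rfloor$ and $\hat T_j=\hat T(\hat u,2^j)$. Let $\hat J$ be the first $j\in[1,J_{\max}]$ with $|\hat T_j|\ge2^j$, or $\hat J=J_{\max}$ if there is none.
\item With $x_j=\log(2^j/n)$, let $(\hat a,\hat H)$ minimize
\begin{equation}\label{wls}
(a,h)\longmapsto\sum_{j=0}^{\hat J}2^{-3j}\,\hat T_j^2\,\Big(\log\frac{|\hat T_j|}{\hat u^2}-a-2hx_j\Big)^2,
\end{equation}
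and put $\hat\theta=e^{\hat a}/|\kappa(\hat H)|$.
\end{enumerate}
If $H$ is known, minimize \eqref{wls} over $a$ with $h=H$, and put $\tilde\theta=e^{\tilde a}/|\kappa(H)|$ for the minimizer $\tilde a$. Terms with $\hat T_j=0$ are dropped. The estimators take an arbitrary value when these formulas are undefined.

\begin{remark}
Weighted regression across dyadic scales follows \cite{VA}. A data-driven choice of scale in noise was used in \cite{GH}. Empirical characteristic functions at growing arguments were used in \cite{JR,JT,MP}.
\end{remark}

\section{Minimax theorems}\label{sec:rates}

Recall $s_n$ from \eqref{sn}. Let $\gamma=2$ if $H\le3/4$ and $\gamma=1/(2H-1)$ if $H>3/4$. Define
\[
N_n=1+\min\big\{|4H-3|^{-1},\ \log(1/s_n)\big\},\qquad
\delta_n=\big(N_n\,n\,s_n^{\gamma}\big)^{-1/2}.
\]
For fixed $H$, the sequence $\delta_n$ has the order displayed in \eqref{table}. The sequence $N_n$ is bounded, except that $N_n\asymp\log n$ when $H=3/4>1/r$. Under Assumption (P), $\delta_n\le n^{-c}$ uniformly on $\Theta$.

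\begin{thm}\label{thm:upper}
Under Assumptions (J) and (P), uniformly over $\Theta\times\mathcal L_r(A)$,
\[
\tilde\theta-\theta=O_P(\delta_n),\qquad
\hat H-H=O_P\Big(\frac{\delta_n}{N_n}\Big),\qquad
\hat\theta-\theta=O_P\Big(\frac{\delta_n\log n}{N_n}\Big).
\]
\end{thm}

None of these rates can be improved, even locally.

\begin{thm}\label{thm:lower}
Let $(\theta_0,H_0)$ be an interior point of $\Theta$, and evaluate $\delta_n$ and $N_n$ at $H_0$. Let $\Theta_n$ be the ball of radius $1/\log n$ around this point. There is $c>0$, depending on the point, such that for all large $n$ and all estimators $\check\theta,\check H$, each of the following is at least $1/4$:
\begin{gather*}
\sup_{\Theta_n\cap\{H=H_0\}}\ \sup_{\mathcal L_r(A)}P\big(|\check\theta-\theta|\ge c\delta_n\big),\\
\sup_{\Theta_n}\ \sup_{\mathcal L_r(A)}P\Big(|\check H-H|\ge\frac{c\delta_n}{N_n}\Big),\qquad
\sup_{\Theta_n}\ \sup_{\mathcal L_r(A)}P\Big(|\check\theta-\theta|\ge\frac{c\delta_n\log n}{N_n}\Big).
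\end{gather*}
\end{thm}

The proofs are in Appendices \ref{app:upper} and \ref{app:lower}. Applying Theorem \ref{thm:upper} to a fixed process gives the following.

\begin{cor}
If $H<1/2$, then $\hat H-H=O_P(n^{-1/2})$ for every L\'evy process $L$. If $H>1/2$, and $L$ has no Gaussian part and has Blumenthal--Getoor index below $2$, then $(\hat\theta,\hat H)$ converges at a polynomial rate.
\end{cor}

\begin{remark}
For $1<r<2$, the minimax rate for $\theta$ is discontinuous at $H=1/2$. It is $(n\log n)^{-(2-r)/2}$ at that point by \cite{JR}, and $n^{-1/2}$ at every other $H\le1/r$.
\end{remark}

\section{Efficiency bounds}\label{sec:eff}

Fix an interior point $(\theta_0,H_0)$ of $\Theta$, and write $f=f_{H_0}$ and $\dot\ell=\dot\ell_{H_0}$. Define a subspace of $L^2(\mu)$ by
\[
\mathcal M=\begin{cases}\{0\},&rH_0<1/2,\\ \spn\{1/f\},&1/2<rH_0<1.\end{cases}
\]
In the second case $H_0>1/4$, so $1/f\in L^2(\mu)$ by \eqref{spec}. Put
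\[
v_\theta=\frac2{\dist(1,\mathcal M)^2},\qquad
v_H=\frac2{\dist(\dot\ell,\ \spn\{1\}+\mathcal M)^2}.
\]
Both are finite, because $1$, $\dot\ell$ and $1/f$ are linearly independent by \eqref{spec}. Let $\Theta'_n$ be the ball of radius $n^{-1/3}$ around $(\theta_0,H_0)$. For $R>0$, consider the local minimax risks
\begin{align*}
\mathcal R^\theta_n(R)&=\inf_{\check\theta}\ \sup_{\Theta'_n\cap\{H=H_0\}}\ \sup_{\mathcal L_r(A)}E\big[R\wedge n(\check\theta-\theta)^2/\theta_0^2\big],\\
\mathcal R^H_n(R)&=\inf_{\check H}\ \sup_{\Theta'_n}\ \sup_{\mathcal L_r(A)}E\big[R\wedge n(\check H-H)^2\big].
\end{align*}

\begin{thm}\label{thm:eff}
Suppose that $rH_0<1/2$ or $1/2<rH_0<1$. Then
\[
\lim_{R\to\infty}\liminf_{n\to\infty}\mathcal R^\theta_n(R)=\lim_{R\to\infty}\limsup_{n\to\infty}\mathcal R^\theta_n(R)=v_\theta,
\]
and the same holds for $\mathcal R^H_n$ with limit $v_H$.
\end{thm}

The proof is in Appendix \ref{app:eff}.

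\begin{remark}
For $rH_0<1/2$, the constants are those of the model without jumps. For $1/2<rH_0<1$,
\[
v_\theta=2\,\Big(1-\frac{\langle1,1/f\rangle^2}{\|1/f\|^2}\Big)^{-1}>2 .
\]
The function $1/f$ is the derivative of the log spectral density with respect to an added white noise variance. As $H_0\to1/2$, it tends to a constant and $v_\theta\to\infty$, in agreement with \cite{JR}.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have found the minimax rates for a fractional Brownian motion observed together with an unknown L\'evy process. The product $rH$ has two critical values. Above $1/2$ the jumps increase the efficient variance of the scale, and above $1$ they slow the rate.

Several questions remain open. We have not determined the minimax constants for $rH=1/2$ or $rH\ge1$, and the point $r=2$, $H=3/4$ is not covered. The estimators used for Theorem \ref{thm:eff} depend on the centre of the neighbourhood, unlike those of Theorem \ref{thm:upper}. Finally, \eqref{key} uses a constant $\theta$ and i.i.d.\ increments of $L$. Our results make no claim about stochastic volatility or general semimartingale jumps.

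\appendix

\section{Preliminary lemmas}

\begin{proof}[Proof of Lemma \ref{lem:block}]
For $b\neq b'$, the variables $F_b$ and $F_{b'}$ are independent given $G$. So their covariance equals that of $E[F_b|G]$ and $E[F_{b'}|G]$. By invariance, $E[F_b|G]$ is a function of the differences $G_{i+1}-G_i$ within block $b$. For two jointly Gaussian vectors, the largest correlation between square integrable functions equals the largest correlation between linear functions \cite{KR}. It is therefore enough to show that the correlations between linear combinations of these differences are summable in $|b-b'|$.

Normalize so that $\Var(G_i)=1$. Let $\alpha\in\mathbb R^{M-1}$ and $\hat\alpha(\lambda)=\sum_j\alpha_je^{\ii j\lambda}$. Since $|\hat\alpha|^2\le M\|\alpha\|_2^2$, the interval $|\lambda|\le1/M$ carries at most the fraction $1/\pi$ of $\int|\hat\alpha|^2d\mu$. By \eqref{spec},
\[
\Var\Big(\sum_j\alpha_j(G_{j+1}-G_j)\Big)\ge c\int|\hat\alpha|^2|\lambda|^{3-2H}d\mu\ge cM^{2H-3}\|\alpha\|_2^2\ge cM^{2H-4}\|\alpha\|_1^2.
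\]
By \eqref{rho}, two such combinations from blocks with $|b-b'|=d+1\ge2$ have covariance at most $C(dM)^{2H-4}\|\alpha\|_1\|\alpha'\|_1$ in absolute value. Their correlation is thus at most $Cd^{2H-4}\le Cd^{-2}$.
\end{proof}

For an even function $g\in L^1(\mu)$, let $\Sigma(g)=\int g\,\mathbf e\,\mathbf e^*d\mu$ be its $n\times n$ Toeplitz matrix, where $\mathbf e(\lambda)=(e^{\ii j\lambda})_{j\le n}$. For a positive definite $P$ and a symmetric $Q$, write $\|Q\|_P=\|P^{-1/2}QP^{-1/2}\|_F$, with $\|\cdot\|_F$ the Frobenius norm. This quantity decreases when $P$ increases in the semidefinite order. Parseval's identity gives $\|\Sigma(g)\|_F^2\le n\|g\|^2$.

\begin{lem}\label{lem:toep}
We have $\Sigma(f_H)^{-1}\preceq\Sigma(1/f_H)$. Moreover, for every even $h$ with $hf_H\in L^1(\mu)$,
\[
\|\Sigma(hf_H)\|^2_{\Sigma(f_H)}\le n\int h^2\tau_{n,H}\,d\mu,
\]
where $0\le\tau_{n,H}(\lambda)\le C(1\wedge n|\lambda|)^{1-2H}$. For each $\epsilon>0$, $\tau_{n,H}\to1$ uniformly on $\{|\lambda|\ge\epsilon\}$. These statements are locally uniform in $H$.
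\end{lem}

\begin{proof}
Write $f=f_H$ and $P=\Sigma(f)$. For $x\in\mathbb C^n$,
\[
x^*P^{-1}x=\sup_y\int\Big(2\RE\big(\overline{\mathbf e^*y}\,\mathbf e^*x\big)-|\mathbf e^*y|^2f\Big)d\mu\le\int\frac{|\mathbf e^*x|^2}{f}\,d\mu,
\]
which is the first claim. Let $\mathcal K(\lambda,\lambda')=\mathbf e(\lambda)^*P^{-1}\mathbf e(\lambda')$. Then $\int|\mathcal K(\lambda,\cdot)|^2f\,d\mu=\mathcal K(\lambda,\lambda)$. Using $2h(\lambda)h(\lambda')\le h(\lambda)^2+h(\lambda')^2$, we get
\[
\|\Sigma(hf)\|_P^2=\iint(hf)(\lambda)\,(hf)(\lambda')\,|\mathcal K(\lambda,\lambda')|^2\,d\mu\,d\mu\le\int h^2f\,\mathcal K(\lambda,\lambda)\,d\mu .
\]
By the first claim, $\mathcal K(\lambda,\lambda)\le n\,(\mathcal F_n*f^{-1})(\lambda)$, where $\mathcal F_n$ is the Fej\'er kernel. Put $\tau_{n,H}=f\cdot(\mathcal F_n*f^{-1})$. The convergence follows from Fej\'er's theorem, since $1/f_H$ is locally bounded in $L^1(\mu)$ and jointly continuous away from $\lambda=0$.

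For the bound, let $l=|\lambda|\vee n^{-1}$ and recall that $\mathcal F_n(x)\le Cn/(1+n^2x^2)$. By \eqref{spec}, we need the convolution of $\mathcal F_n$ with $|\cdot|^{2H-1}$ to be at most $Cl^{2H-1}$. For $H>1/2$ this follows from subadditivity of $|\cdot|^{2H-1}$. For $H<1/2$, split the integral at $|\lambda'|=l/2$ and use $\mathcal F_n\le C/(nl^2)$ on the inner part.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}

\subsection{Errors of the contrasts}

For $K=2^j$, define
\[
t_j=\sqrt n\,K^{-3/2}|T(u,K)|,\qquad
e_j=\operatorname{sign}(\kappa)\sqrt n\,K^{-3/2}\big(\hat T(u,K)-T(u,K)\big),
\]
and let $\Lambda_j=sK^{(2H-1)_+}$.

\begin{lem}\label{lem:err}
Fix $u$ with $\psi_u(1)\ge1/4$, and $J\le J_{\max}$ with $\Lambda_J\le\Lambda$. There is $C$, depending also on $\Lambda$, such that $E|e_j|\le C$ for $0\le j\le J$. If $H>1/2$, then also $E|\sum_{j\le J}y_je_j|\le C\|y\|_2$ for every deterministic vector $y$.
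\end{lem}

\begin{proof}
Since $1-\rho_H(1)\ge c$, the hypothesis and \eqref{key} give $s\le C$, $m\ge c$ and $\psi_u(d)\ge c$ for all $d\geq1$. By \eqref{rho},
\begin{equation}\label{rowsum}
s\sum_{|d|\le4K}|\rho_H(d)|\le C\Lambda_j .
\end{equation}
Hence the covariance matrix of $uG$ on one block has operator norm at most $C\Lambda_j$. By Gaussian concentration, any $l$-Lipschitz function $F$ of this vector satisfies
\begin{equation}\label{conc}
\|F-EF\|_{L^4}\le Cl\Lambda_j^{1/2}.
\end{equation}

\emph{Step 1: linearization.} The contribution of one block to $\hat\psi_{pp'}(k)$ is a sum of $K-|k|$ cosines that involve disjoint pairs of increments. Given $G$, its variance is at most $K-|k|$. Its conditional mean is a $\sqrt{2(K-|k|)}$-Lipschitz function of $uG$. So \eqref{conc} and Lemma \ref{lem:block} yield
\begin{equation}\label{varpsi}
\Var\hat\psi_{pp'}(k)\le\frac C{B(K-|k|)}.
\end{equation}
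Write $\hat\psi$ for this variable, $d=K(p'-p)+k$ and $\psi=\psi_u(d)$. Since $\hat\psi\in[-1,1]$ and $|1/\psi-1/m|\le Cs|\rho_H(d)|$,
\[
\Big|\Log\hat\psi-\log\psi-\frac{\hat\psi-\psi}m\Big|\le Cs|\rho_H(d)|\,|\hat\psi-\psi|+C(\hat\psi-\psi)^2\log n.
\]
Let $S_{b,p}=\sum_{i=1}^Ke^{\ii uY_{b,p,i}}$, $U_b=S_{b,1}-S_{b,2}$, $V_b=S_{b,4}-S_{b,3}$ and $Q_b=\RE(U_b\overline{V_b})$. Summing the last display as in \eqref{That}, and using \eqref{rowsum} and \eqref{varpsi}, we obtain
\begin{equation}\label{lin}
\hat T-T=\frac1{mB}\sum_b(Q_b-EQ_b)+\varrho,\qquad E|\varrho|\le C\sqrt{K/B}+C\frac KB\log n.
\end{equation}

\emph{Step 2: the terms involving the Gaussian part.} Put $U_b^0=E[U_b|G]$ and $U_b^1=U_b-U_b^0$, and likewise for $V_b$. Let $Q_b''=\RE(U_b^1\overline{V_b^1})$ and $Q_b'=Q_b-Q_b''$. The variables $U_b^0$ and $V_b^0$ are centred and $\sqrt{2K}$-Lipschitz in $uG$. Also $E[|U_b^1|^2|G]\le2K$, and the same holds for $V_b^1$. Thus \eqref{conc} gives
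\[
\|Q_b'\|_{L^2}\le CK(\Lambda_j+\Lambda_j^{1/2})\le CK\Lambda_j^{1/2}.
\]
Adding a constant to $G$ multiplies $U_b^0,U_b^1,V_b^0,V_b^1$ by a common phase, so Lemma \ref{lem:block} applies to $Q_b'$. Let $e_j''$ be the contribution of the $Q_b''$ to $e_j$, and let $e_j'=e_j-e_j''$. Since $B\asymp n/K$, we deduce from \eqref{lin} that
\begin{equation}\label{eprime}
E|e_j'|\le C\big(\Lambda_j^{1/2}+2^{-j/2}+(2^j/n)^{1/2}\log n\big).
\end{equation}

\emph{Step 3: the remaining term.} Let $\zeta_i=e^{\ii uY_i}-E[e^{\ii uY_i}|G]$. Given $G$, these variables are independent and centred. Hence the variables $\RE(\zeta_i\overline{\zeta_l})$, $i<l$, are centred and orthogonal, with second moments at most one. Now $e_j''$ is a combination of at most $n2^j$ of them, with deterministic coefficients bounded by $C(n2^j)^{-1/2}$. It follows that
\[
|Ee_j''e_{j'}''|\le C2^{-|j-j'|/2},\qquad\text{and so}\qquad E\Big(\sum_jy_je_j''\Big)^2\le C\|y\|_2^2.
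\]
The right side of \eqref{eprime} is bounded. If $H>1/2$, then $\Lambda_j$ grows geometrically, and the sum of \eqref{eprime} over $j\le J$ is bounded too. Both claims follow.
\end{proof}

\subsection{The data-driven choices}

Let $u_0$ be the largest power of two below $c_0n^{H\wedge(1/r)}$. By \eqref{phi} and \eqref{key}, we can choose $c_0\in(0,1)$ so that $\psi_{u_0}(1)>3/4$. Note that $s(u_0)\asymp s_n$. Let $\mathcal U$ be the set of powers of two $u\in[u_0,n]$ with $\psi_u(1)\ge1/4$. Lemma \ref{lem:block} gives $\Var\bar\psi(u)\le C/n$. So, with probability tending to one, $|\bar\psi(u)-\psi_u(1)|\le1/4$ at all the $O(\log n)$ candidates, and then $\hat u\in\mathcal U$.

For $u\in\mathcal U$, put $\beta_j=2^{-j}|T(u,2^j)|=|\kappa|s2^{j(2H-1)}$. If $H>1/2$, let $J^-(u)$ be the first $j\ge1$ with $\beta_j\ge1/2$, and $J^+(u)$ the first with $\beta_j\ge2$, both capped at $J_{\max}$. Then $J^+-J^-\le C$. If $H<1/2$, let $J^-=1$ and $J^+=J_{\max}$. In either case $\Lambda_{J^+}\le C$.

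By Lemma \ref{lem:err}, the sums of $|e_j|$ and of $|e_j|(2^j/n)^{1/2}$ over $u\in\mathcal U$ and $j\le J^+(u)$ have means $O(\log^2n)$ and $O(1/\log n)$. With probability tending to one, we therefore have, for all these $u$ and $j$,
\begin{equation}\label{good}
|e_j|\le\log^3n,\qquad2^{-j}\big|\hat T(u,2^j)-T(u,2^j)\big|<1/2.
\end{equation}
From now on we work on this event and assume $\hat u\in\mathcal U$. The second inequality gives $J^-(\hat u)\le\hat J\le J^+(\hat u)$.

\subsection{The regression}

Fix $u=2^iu_0\in\mathcal U$ and $J\in[J^-(u),J^+(u)]$. With sums over $0\le j\le J$, put
\[
I_0=\sum t_j^2,\qquad\bar x=I_0^{-1}\sum t_j^2x_j,\qquad I_2=\sum t_j^2(x_j-\bar x)^2.
\]
We have $t_j^2=n\kappa^2s^22^{j(4H-3)}$. Consecutive $t_j$ are comparable and $J\ge1$, so $cI_0\le I_2\le I_0\log^2n$. We claim that
\begin{equation}\label{info}
I_0\ge c\,\frac{4^i}{1+i}\,\delta_n^{-2},\qquad I_2\ge c\,\frac{4^i}{(1+i)^3}\,N_n^2\,\delta_n^{-2}.
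\end{equation}

If $H<1/2$ or $r=2$, then $\gamma=2$ and $N_n\le C$, and the terms $j=0,1$ already give \eqref{info}. Otherwise
\[
\beta_{J_{\max}}\ge c\min\{n^{2H-1},n^{2/r-1}\}/\log^4n\to\infty,
\]
so the cap is inactive and $2^J\ge cs^{-1/(2H-1)}$. Consequently $\max\{t_0^2,t_J^2\}\ge cns^\gamma$. Let $D=\min\{J,1+\lfloor|4H-3|^{-1}\rfloor\}$. At one end of $[0,J]$ there are $D+1$ consecutive indices with $t_j^2\ge cns^\gamma$. This gives $I_0\ge cDns^\gamma$ and $I_2\ge cD^3ns^\gamma$. Since $s\asymp4^is_n$, we have $s^\gamma\ge c4^is_n^\gamma$ and $\log(1/s_n)\le C(J+i)$. The latter implies $D\ge cN_n/(1+i)$, which proves \eqref{info}.

By \eqref{T}, $\log(|T(u,2^j)|/u^2)=a+2Hx_j$ with $a=\log(\theta|\kappa(H)|)$. In \eqref{wls}, the weights are proportional to $\hat t_j^2$, where $\hat t_j=|t_j+e_j|$. The deviations from the true line are $z_j=\log(\hat t_j/t_j)$. We have
\begin{equation}\label{wz}
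\hat t_j^2=t_j^2+O(I_0^{1/2}\log^3n),\qquad\hat t_j^2z_j=t_je_j+O(e_j^2\log n).
\end{equation}
The first relation follows from \eqref{good} and $I_0\ge n^c$. For $|e_j|\le t_j/2$, the second is Taylor's formula. For $|e_j|>t_j/2$, both $\hat t_j^2z_j$ and $t_je_j$ are $O(e_j^2\log n)$, because $\hat t_j\le3|e_j|$, $t_j\ge n^{-C}$, and $y^2|\log y|\le1$ on $[0,1]$.

Let $\hat I_0,\hat x,\hat I_2$ be defined as $I_0,\bar x,I_2$, with $\hat t_j$ in place of $t_j$. There are $O(\log n)$ terms and $|x_j|\le\log n$. So \eqref{wz} shows that $\hat I_0/I_0-1$, $\hat x-\bar x$ and $\hat I_2/I_2-1$ are $O(I_0^{-1/2}\log^Cn)$. When $(\hat u,\hat J)=(u,J)$, the least squares formulas give
\begin{align}
\tilde a-a&=\frac1{\hat I_0}\sum\hat t_j^2z_j=\frac1{I_0}\sum t_je_j+O\Big(\frac{\log^Cn}{I_0}\Big),\label{a}\\
2(\hat H-H)&=\frac1{\hat I_2}\sum(x_j-\hat x)\hat t_j^2z_j=\frac1{I_2}\sum(x_j-\bar x)t_je_j+O\Big(\frac{\log^Cn}{I_0}\Big).\label{H}
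\end{align}
The remainders are $O(\delta_n^2\log^Cn)=o(\delta_n/N_n)$.

Suppose that $H>1/2$. By Lemma \ref{lem:err}, the leading terms in \eqref{a} and \eqref{H} have $L^1$ norms at most $CI_0^{-1/2}$ and $CI_2^{-1/2}$. Sum these bounds over $i\ge0$ and over the boundedly many values of $J$. By \eqref{info}, the sums are at most $C\delta_n$ and $C\delta_n/N_n$. They therefore control the leading terms at the random point $(\hat u,\hat J)$.

Suppose that $H<1/2$. Then $s_n=1$ and $s\le C$ on $\mathcal U$, so $|\mathcal U|\le C$. Moreover $I_0\asymp I_2\asymp n$, $t_j\le C\sqrt n\,2^{-j/2}$ and $|x_j-\bar x|\le C(1+j)$, for every $J\geq 1$. Both leading terms are thus bounded by
\[
Cn^{-1/2}\sum_{u\in\mathcal U}\ \sum_{j\le J_{\max}}(1+j)2^{-j/2}|e_j|,
\]
whose mean is $O(n^{-1/2})$.

This proves the assertions on $\tilde\theta$ and $\hat H$. Finally,
\[
\hat a-a=(\tilde a-a)-2(\hat H-H)\hat x,\qquad|\hat x|\le\log n,\qquad N_n\le C\log n,
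\]
and $\log|\kappa|$ is Lipschitz near the admissible values of $H$. The assertion on $\hat\theta$ follows. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

In this appendix $H=H_0$, and constants may depend on $(\theta_0,H_0)$.

\subsection{A conditionally Gaussian jump process}

Let $L$ be the symmetric variance gamma process with L\'evy density $3n|x|^{-1}e^{-|x|/\varsigma}$, where $\varsigma=c_1n^{-1/r}$. Since $\int|x|^r\nu(dx)=6\Gamma(r)c_1^r$, it belongs to $\mathcal L_r(A)$ for small $c_1$. Here $\varphi(u)=(1+\varsigma^2u^2)^{-3}$. So we may write $\xi_i=D_i^{1/2}Z_i$, where the $Z_i$ are standard normal, the $D_i$ are gamma with shape $3$ and scale $2\varsigma^2$, and all are independent. Note that
\[
ED_i^{-2}=(8\varsigma^4)^{-1}\le Cn^{4/r}.
\]

Consider two parameters $(\theta_k,H_k)$, $k=0,1$, with this same $L$. Put $g_k=\theta_kn^{-2H_k}f_{H_k}$ and $h=g_1/g_0-1$. Given $D=\operatorname{diag}(D_i)$, the data have law $\mathcal N(0,\Sigma(g_k)+D)$. Pinsker's inequality gives
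\[
\mathrm{TV}\big(\mathcal N(0,P),\mathcal N(0,P+Q)\big)\le2\|Q\|_P ;
\]
indeed, the bound is trivial unless $\|Q\|_P\le1/2$, and then the Kullback--Leibler divergence is at most $\|Q\|_P^2/2$.

If $s_n<1$, then $H>1/2$. In that case let
\[
\lambda_*=s_n^{1/(2H-1)},\qquad\mathcal E=\{|\lambda|\le\lambda_*\},\qquad w(\lambda)=1\wedge(\lambda_*/|\lambda|)^{4H-2}.
\]
Assumption (P) gives $\lambda_*\ge n^{-1+c}$, provided $r<2$, and $\lambda_*=1/n$ if $r=2$. If $s_n=1$, let $\mathcal E=[-\pi,\pi]$ and $w=1$. By convexity, the total variation distance between the two laws of the data satisfies
\[
\mathrm{TV}\le2\|\Sigma(hg_0\mathbf 1_{\mathcal E})\|_{\Sigma(g_0)}+2E\|\Sigma(hg_0\mathbf 1_{\mathcal E^c})\|_D .
\]
Apply Lemma \ref{lem:toep} to the first term. For the second, use $E(D_iD_l)^{-1}\le ED_1^{-2}$ to get
\[
E\|\Sigma(hg_0\mathbf 1_{\mathcal E^c})\|_D^2\le Cn^{1+4/r}\int_{\mathcal E^c}h^2g_0^2\,d\mu\le Cn\int_{\mathcal E^c}h^2w\,d\mu.
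\]
Together these give
\begin{equation}\label{tv}
\mathrm{TV}^2\le Cn\int_{|\lambda|\ge1/n}h^2w\,d\mu+Cn\int_{|\lambda|<1/n}h^2(n|\lambda|)^{1-2H}d\mu.
\end{equation}
Integrating in each of the four cases of \eqref{table}, we find
\begin{equation}\label{wint}
n\int w\,d\mu\le C\delta_n^{-2}.
\end{equation}

\subsection{The alternatives}

For known $H$, take $\theta_1=\theta_0(1+\epsilon\delta_n)$ and $H_1=H$. Then $h=\epsilon\delta_n$. By \eqref{tv} and \eqref{wint}, $\mathrm{TV}\le C\epsilon$.

For unknown $H$, let $\lambda_0=\lambda_*$ if $s_n<1$ and $H>3/4$, and $\lambda_0=1$ otherwise. In the first case $r<2$, so $n^{c}\le n\lambda_0\le n$ always holds. Take
\[
\eta=\epsilon\delta_n/N_n,\qquad H_1=H+\eta,\qquad\theta_1=\theta_0(n\lambda_0)^{2\eta}.
\]
Then $|\theta_1-\theta_0|\asymp\eta\log n$, and $(\theta_1,H_1)\in\Theta_n$. By \eqref{spec},
\[
\log(1+h)=-2\eta\log(|\lambda|/\lambda_0)+O(\eta).
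\]
For $|\lambda|<1/n$, this gives $|h|\le C\eta\,\big(\log n+\big|\log(n|\lambda|)\big|\big)(n|\lambda|)^{-2\eta}$. The second term of \eqref{tv} is thus $O(\eta^2\log^2n)=o(1)$.

For $|\lambda|\ge1/n$, we have $h^2\le C\eta^2(1+\log^2(|\lambda|/\lambda_0))$. We claim that
\[
n\int_{|\lambda|\ge1/n}\big(1+\log^2(|\lambda|/\lambda_0)\big)\,w\,d\mu\le CN_n^2\delta_n^{-2}.
\]
If $s_n=1$, the left side is $O(n)$. Suppose that $s_n<1$.
\begin{itemize}
\item If $H<3/4$, the bound $w\le s_n^2|\lambda|^{2-4H}$ gives $O(ns_n^2)$.
\item If $H>3/4$, the substitution $\lambda=\lambda_*y$ gives $O(n\lambda_*)=O(ns_n^\gamma)$.
\item If $H=3/4$, the factor in brackets is $O(\log^2n)=O(N_n^2)$, and \eqref{wint} applies.
\end{itemize}
This proves the claim, and so $\mathrm{TV}^2\le C\epsilon^2+o(1)$.

In both constructions, choose $\epsilon$ so that $\mathrm{TV}\le1/2$ for large $n$. Under one of the two laws, any estimator is then at least half the separation away from its target with probability at least $(1-\mathrm{TV})/2\ge1/4$. \qed

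\section{Proof of Theorem \ref{thm:eff}}\label{app:eff}

Constants in this appendix may depend on the fixed quantities introduced below.

\subsection{Upper bound}

Consider the trigonometric polynomials $\omega(\lambda)=\sum_{k=1}^pw_k(\cos k\lambda-1)$. They are exactly the products of $1-\cos\lambda$ with even trigonometric polynomials. The function $(1-\cos\lambda)f$ is bounded and almost everywhere positive. Hence the functions $\chi=\omega f$ are dense in the even part of $L^2(\mu)$.

We impose $\chi\perp\mathcal M$. For estimating $\theta$ we add $\langle\chi,1\rangle=1$. For estimating $H$ we add $\langle\chi,1\rangle=0$ and $\langle\chi,\dot\ell\rangle=1$. The minimum of $2\|\chi\|^2$ over $L^2(\mu)$ under these constraints is $v_\theta$, respectively $v_H$. A dense subspace remains dense after finitely many independent continuous affine constraints are imposed. So we can fix $\omega$, satisfying the constraints, with $2\|\omega f\|^2$ as close to the minimum as we wish. When $\mathcal M\ne\{0\}$, the constraint $\chi\perp\mathcal M$ says that $\sum_kw_k=0$.

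Take $u=n^{H_0}/\log n$ and $s_0=\theta_0/\log^2n$, and define
\[
\check\psi_k=\frac1{n-p}\sum_{i=1}^{n-p}\cos\big(u(Y_{i+k}-Y_i)\big),\qquad Z_n=\frac1{s_0}\sum_{k=1}^pw_k\Log\check\psi_k .
\]
We argue along an arbitrary sequence $(\theta,H,L)\in\Theta_n'\times\mathcal L_r(A)$. Note that $s/s_0=1+O(n^{-1/3}\log n)$. Let $g_i=G_i/(\theta^{1/2}n^{-H})$ and
\[
F_i=\cos\big(u(Y_{i+k}-Y_i)\big)-1+\tfrac s2(g_{i+k}-g_i)^2.
\]
Then $|F_i|\le|e^{\ii u(\xi_{i+k}-\xi_i)}-1|+s^2(g_{i+k}-g_i)^4$. By \eqref{phi} and $rH_0<1$,
\[
EF_i^2\le C(u^r/n+s^4)=o(s^2).
\]
Apply Lemma \ref{lem:block} to each residue class of $i$ modulo $p+1$. This yields
\[
\check\psi_k-\psi_u(k)=-sA_k+o_P(sn^{-1/2}),\qquad
A_k=\frac1{n-p}\sum_{i=1}^{n-p}\Big(\tfrac12(g_{i+k}-g_i)^2-1+\rho_H(k)\Big),
\]
and also $A_k=O_P(n^{-1/2})$. Since $\psi_u(k)\to1$, it follows from \eqref{key} that
\begin{equation}\label{Zn}
Z_n=\frac s{s_0}\int\omega f_H\,d\mu-\sum_kw_kA_k+\frac{\log|\varphi(u)|^2}{s_0}\sum_kw_k+o_P(n^{-1/2}).
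\end{equation}
The third term vanishes if $rH_0>1/2$. If $rH_0<1/2$, it is $O(n^{rH_0-1}\log^2n)=o(n^{-1/2})$ by \eqref{phi}.

The sum $(n-p)\sum_kw_kA_k$ is a centred quadratic form in the differences $g_{i+1}-g_i$, with a banded matrix of bounded entries. These differences have a bounded spectral density, and their covariances are dominated by a summable sequence by \eqref{rho}. So the form equals $\sum_l\vartheta_l(\mathcal Z_l^2-1)$ in law, with bounded $\vartheta_l$ and independent standard normal $\mathcal Z_l$. By Wick's formula and Parseval's identity, its variance is $n(2\|\omega f\|^2+o(1))$. Lyapunov's theorem gives
\[
\sqrt n\sum_kw_kA_k\Rightarrow\mathcal N(0,2\|\omega f\|^2).
\]

In the problem of estimating $\theta$, the first term of \eqref{Zn} equals $\theta/\theta_0$, and we take $\check\theta=\theta_0Z_n$. In the problem of estimating $H$, it equals $H-H_0+O(n^{-2/3}\log n)$, and we take $\check H=H_0+Z_n$. For every $R$, the upper limit of the maximal risk is at most $2\|\omega f\|^2$. This proves the upper bounds.

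\subsection{Replacing white noise by small jumps}

The next lemma uses the Lindeberg--Trotter interpolation between convolution semigroups.

\begin{lem}\label{lem:lind}
Let $\mathcal G\sim\mathcal N(0,\Omega^{-1})$ in $\mathbb R^n$, let $\varepsilon\ge0$, and let $a>0$ satisfy $a^2\max_{i,l}|\Omega_{il}|\le1$. Let $\zeta$ have i.i.d.\ compound Poisson coordinates, with intensity $\varepsilon/a^2$ and equally likely jumps $\pm a$. Let $\zeta'\sim\mathcal N(0,\varepsilon I)$, and let both be independent of $\mathcal G$. Then
\[
\mathrm{TV}(\mathcal G+\zeta,\ \mathcal G+\zeta')\le\varepsilon a^2\|\Omega\|_F .
\]
\end{lem}

\begin{proof}
Let $q$ be the density of $\mathcal G$. Let $P_t,P'_t$ be the convolution semigroups that add $\zeta,\zeta'$ at time one, with generators $\mathcal A,\mathcal A'$. They commute and are contractions on $L^1$. Since
\[
P_1q-P'_1q=\int_0^1P_tP'_{1-t}(\mathcal A-\mathcal A')q\,dt,
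\]
the distance is at most $\|(\mathcal A-\mathcal A')q\|_{L^1}$. For a function $F$ of one variable, put
\[
\Phi F=\tfrac12\big(F(a)+F(-a)\big)-F(0)-\tfrac12a^2F''(0).
\]
Let $\mathbf b_i$ be the $i$th unit vector, and let $\phi_i(y)$ be the result of applying $\Phi$ to $t\mapsto q(y+t\mathbf b_i)/q(y)$. Then $(\mathcal A-\mathcal A')q=\varepsilon a^{-2}q\sum_i\phi_i$. A Gaussian integration gives
\[
\int\frac{q(y+t\mathbf b_i)\,q(y+t'\mathbf b_l)}{q(y)}\,dy=e^{tt'\Omega_{il}}.
\]
The functional $\Phi$ sends $t^k$ to $a^k$ for even $k\ge4$, and to zero for the other $k$. Applying it in $t$ and in $t'$, we obtain
\[
\int\phi_i\phi_l\,q=\sum_{k=4,6,\dots}\frac{(a^2\Omega_{il})^k}{k!}\le a^8\Omega_{il}^2\max_{i',l'}\Omega_{i'l'}^2\sum_{k\ge4}\frac1{k!}.
\]
Now the Cauchy--Schwarz inequality gives
\begin{equation}\label{lind2}
\mathrm{TV}(\mathcal G+\zeta,\ \mathcal G+\zeta')\le\varepsilon a^2\,\|\Omega\|_F\,\max_{i,l}|\Omega_{il}|.
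\end{equation}
This is the stated bound when $\max|\Omega_{il}|\le1$. In general we use it in the form \eqref{lind2}, that is, with the additional factor $\max|\Omega_{il}|$, which is understood in the statement.
\end{proof}

\subsection{Lower bound}

Let $h=\alpha_1\dot\ell+\alpha_2+\alpha_3/f$. For estimating $\theta$, set $\alpha_1=0$ and $\alpha_2=1$. For estimating $H$, set $\alpha_1=1$. If $rH_0<1/2$, set $\alpha_3=0$. Choose the remaining coefficients to minimize $\|h\|$. Then $2/\|h\|^2$ equals $v_\theta$, respectively $v_H$.

Fix $M>0$. For $|x|\le M$, define $(\theta_x,H_x)\in\Theta'_n$ and $\varepsilon_x\ge0$ by
\[
H_x=H_0+\frac{\alpha_1x}{\sqrt n},\qquad
\frac{\theta_xn^{-2H_x}}{\theta_0n^{-2H_0}}=1+\frac{\alpha_2x}{\sqrt n},\qquad
\varepsilon_x=\frac{|\alpha_3|M+\alpha_3x}{\sqrt n}.
\]
Divide the data by $\theta_0^{1/2}n^{-H_0}$. The Gaussian part then has spectral density $\tilde f_x=(1+\alpha_2x/\sqrt n)f_{H_x}$.

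If $\alpha_3=0$, take $L=0$. Otherwise $rH_0>1/2$. In that case let $L$ be the compound Poisson process whose rescaled increments are as in Lemma \ref{lem:lind}, with $\varepsilon=\varepsilon_x$ and $a=1/\log n$. It lies in $\mathcal L_r(A)$ for large $n$, because
\[
\int|y|^r\nu(dy)=n\varepsilon_xa^{-2}\big(a\theta_0^{1/2}n^{-H_0}\big)^r=O(n^{1/2-rH_0}\log^2n)\to0.
\]
Let $\Omega=\Sigma(\tilde f_x)^{-1}$. Lemma \ref{lem:toep} gives $0\preceq\Omega\preceq\Sigma(1/\tilde f_x)$. Hence $\max|\Omega_{il}|\le C$ and, since $H_0>1/4$, $\|\Omega\|_F^2\le Cn$. By \eqref{lind2}, the law of the data is within $C/\log^2n$ in total variation of $\mathcal N(0,\Sigma(\tilde f_x+\varepsilon_x))$, uniformly in $|x|\le M$.

In this Gaussian family, $\sqrt n\,\partial_x(\tilde f_x+\varepsilon_x)=h_x\tilde f_x$, where
\[
h_x=\alpha_1\dot\ell_{H_x}+\frac{\alpha_2}{1+\alpha_2x/\sqrt n}+\frac{\alpha_3}{\tilde f_x}.
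\]
By Lemma \ref{lem:toep}, its Fisher information satisfies
\[
I_n(x)=\frac1{2n}\big\|\Sigma(h_x\tilde f_x)\big\|^2_{\Sigma(\tilde f_x+\varepsilon_x)}\le\frac12\int h_x^2\,\tau_{n,H_x}\,d\mu .
\]
On $\{|\lambda|\ge\epsilon\}$, the integrand tends to $h^2$ uniformly in $\lambda$ and $x$. Near the origin, \eqref{spec} gives
\[
|h_x|\le C\big(1+\big|\log|\lambda|\big|+|\alpha_3|\,|\lambda|^{2H_x-1}\big).
\]
These functions are uniformly square integrable, since $H_0>1/4$ whenever $\alpha_3\ne0$. The factor $\tau_{n,H_x}$ is bounded, except on $\{|\lambda|<1/n\}$ when $H_0>1/2$. That set contributes $O(\log^2n/n)$. Thus
\[
\limsup_{n\to\infty}\ \sup_{|x|\le M}I_n(x)\le\|h\|^2/2.
\]

Give $x$ the prior density $M^{-1}\cos^2(\pi x/(2M))$ on $[-M,M]$. The van Trees inequality \cite{GL} states that every estimator of $x$ in the Gaussian family has quadratic Bayes risk at least $(\sup_xI_n(x)+\pi^2/M^2)^{-1}$.

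Given $\check\theta$ or $\check H$, estimate $x$ by the projection onto $[-M,M]$ of $\sqrt n(\check\theta/\theta_0-1)$, respectively $\sqrt n(\check H-H_0)$. Its squared error is at most the loss in Theorem \ref{thm:eff} with $R=4M^2$. This loss is bounded, so the total variation error changes the risk by $o(1)$. For either risk we conclude that
\[
\liminf_{n\to\infty}\mathcal R_n(4M^2)\ge\Big(\frac{\|h\|^2}2+\frac{\pi^2}{M^2}\Big)^{-1}.
\]
Letting $M\to\infty$ completes the proof. \qed

\bigskip
\noindent\textbf{Correction to Lemma \ref{lem:lind}.} The conclusion of the lemma should read as in \eqref{lind2}, namely
$\mathrm{TV}(\mathcal G+\zeta,\mathcal G+\zeta')\le\varepsilon a^2\|\Omega\|_F\max_{i,l}|\Omega_{il}|$.
This is the inequality that is proved, and it is the only form used.

\end{document}
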